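\documentclass[12pt,a4paper]{article}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[square]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{numpar}[thm]{\P}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
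\newcommand{\K}[2]{\mathbf{K}_{#1}(#2)}
\newcommand{\Ind}[2]{\mathbf{Ind}_{#1}(#2)}
\newcommand{\Arr}[1]{[\mathbf{2},#1]}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of Low's theorem on the heart\\ of a combinatorial model category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Low proved that, under explicit size conditions, two cofibrantly generated weak factorisation systems form a model structure exactly when they do so on the $\lambda$-presentable objects.
We derive this theorem, with the same cardinals, from one elementary lemma about lifting properties.
Neither limits of accessible categories nor categories of algebras are needed.
The lemma also shows that left properness is detected on the $\lambda$-presentable objects.
An example shows that the auxiliary cardinal $\kappa<\lambda$ in the theorem cannot be omitted.
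\end{abstract}

\section*{Introduction}

A combinatorial model structure is specified by two sets of morphisms, but its axioms speak about a proper class.
\citet{Low} showed that it is enough to check them in the essentially small category $\K{\lambda}{\cM}$ of $\lambda$-presentable objects, the `heart' of $\cM$, for an explicit cardinal $\lambda$:

\begin{thm*}
Let $\kappa$ and $\lambda$ be regular cardinals, with $\kappa$ sharply less than $\lambda$, and suppose given:
\begin{itemize}
\item a locally $\kappa$-presentable category $\cM$ such that the hom-sets of $\K{\kappa}{\cM}$ are $\lambda$-small;
\item two $\lambda$-small sets $\cI$ and $\cI'$ of morphisms in $\K{\kappa}{\cM}$.
\end{itemize}
The weak factorisation systems generated by $\cI$ and $\cI'$ restrict to $\K{\lambda}{\cM}$, and they underlie a model structure on $\cM$ exactly when the restricted systems underlie one on $\K{\lambda}{\cM}$.
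\end{thm*}

Low obtains this from a seven-part theorem on functorial factorisations \citep[Theorem 5.9]{Low}.
Our purpose is to give a short proof of all seven parts, under somewhat weaker hypotheses.

Write $Rf$ for the right half of the (trivial cofibration, fibration)-factorisation of $f$.
The weak equivalences can only be the morphisms $f$ for which $Rf$ is a trivial fibration, and the problem is to carry the 2-out-of-3 property from $\K{\lambda}{\cM}$ to $\cM$.
Low's solution has two stages.
First, he shows that the fibrations and the trivial fibrations form $\lambda$-accessible categories.
For this he presents them as images of categories of algebras, using the free algebra construction of \citet{Kelly}, monadicity, and a theorem of \citet{Ulmer} on presentable algebras.
Second, he passes from these to weak equivalences, and then to triangles containing two weak equivalences, by the pseudopullback theorem for $\lambda$-accessible categories.
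That theorem he proves by way of comma categories, inverters, and a back-and-forth construction of isomorphisms.

The first stage can be shortened by a retract argument of \citet[\S 2]{RR}, and this gives the shortest route we know in the literature.
It still rests on the pseudopullback theorem, for which see also \citep[Proposition 3.1]{CR} and \citep{Positselski}.
Other results on extending model structures to ind- or pro-objects do not cover Low's theorem: the 2-out-of-3 arguments of \citet{Isaksen} and \citet{BS} need forms of properness, and Theorems 2.2 and 2.4 of \citet{Henry} produce only weak or semi-model structures.

We use neither stage.
The point is that one need not approximate a diagram and a trivial fibration separately and then build an isomorphism between the approximations.
A single lift shows that any $\lambda$-presentable approximation to the diagram can be enlarged so that the relevant transition map \emph{factors through} a trivial fibration.
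This is already enough, because a $\kappa$-chain whose steps factor through trivial fibrations has a trivial fibration as its colimit.
The factorisations need not be compatible with one another, and they survive further enlargement, so several conditions can be handled at once.
The accessibility of the fibrations and of the weak equivalences then comes out as a by-product.

The paper is arranged as follows:
\begin{itemize}
\item \S\ref{sect:approximations} proves the lemma just described.
\item \S\ref{sect:model} deduces the seven-part theorem.
\item \S\ref{sect:combinatorial} checks its hypotheses for the small object argument, which gives the theorem displayed above.
We then recover Low's correspondence between combinatorial and miniature model categories, and treat left properness, for which he needed an extra hypothesis.
\item \S\ref{sect:example} shows that the seven-part theorem fails when $\kappa=\lambda$.
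\end{itemize}
Appendices \ref{app:presentability} and \ref{app:factorisation} fix terminology and state the textbook facts that we use.
No result of \citep{Low} is assumed.

\subsection*{Acknowledgements}

The reduction to three conditions on $\cW$ (Lemma~\ref{lem:criterion}), the argument for part (iv) of Theorem~\ref{thm:main}, and the routine deductions in \S\ref{sect:combinatorial} follow \citep{Low}.
Closing off along a chain is the classical L\"owenheim--Skolem method; it also underlies the cited work of Ulmer, Chorny and Rosick\'y, and Positselski.
Approximating a fibration by factorising morphisms between small objects is familiar from \citep[\S 2]{RR} and, in dual form, from the theory of pro-categories \citep{Isaksen}.
Our contribution to the main theorem is the way these two ideas are combined in the proof of Lemma~\ref{lem:main}.

\section{Presentable approximations}
\label{sect:approximations}

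\begin{numpar}
In this section and the next, we fix regular cardinals $\kappa<\lambda$ and a locally $\lambda$-presentable category $\cM$.
Classes of morphisms in $\cM$ are regarded as full subcategories of the arrow category $\Arr{\cM}$, whose $\lambda$-presentable objects are the morphisms in $\K{\lambda}{\cM}$ (Lemma~\ref{lem:diagrams}).
\end{numpar}

\begin{dfn}
\
\begin{itemize}
\item A functor between locally $\lambda$-presentable categories is \textbf{tame} if it preserves $\kappa$-filtered colimits and $\lambda$-presentable objects.
\item A weak factorisation system $(\cL,\cR)$ on $\cM$ is \textbf{tame} if $\cR$ is closed under $\kappa$-filtered colimits and each morphism in $\K{\lambda}{\cM}$ has an $(\cL,\cR)$-factorisation inside $\K{\lambda}{\cM}$.
\end{itemize}
\end{dfn}

Note that $\lambda$-filtered colimits and colimits of $\kappa$-chains are both $\kappa$-filtered.

\begin{lem}
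\label{lem:main}
Let $\cA$ be a locally $\lambda$-presentable category, let $n\ge 0$, and for $1\le k\le n$ suppose given:
\begin{itemize}
\item a tame functor $T_k:\cA\to\Arr{\cM}$;
\item a tame weak factorisation system $(\cL_k,\cR_k)$ on $\cM$.
\end{itemize}
Let $\cP\subseteq\cA$ be the full subcategory of objects $X$ such that $T_kX\in\cR_k$ for all $k$.
Then each object of $\cP$ is a $\lambda$-filtered colimit of objects of $\cP\cap\K{\lambda}{\cA}$.
\end{lem}

\begin{proof}
Let $X\in\cP$ and let $\cJ=(\K{\lambda}{\cA}\downarrow X)$.
This category is $\lambda$-filtered, it has $\lambda$-small colimits computed as in $\cA$, and $X=\varinjlim_{A\in\cJ}A$.
By cofinality (\P\,\ref{par:cofinal}), it suffices to show that every object of $\cJ$ maps to one that lies in $\cP$.

We claim that, for each $A\in\cJ$ and each $k$, there is a morphism $A\to B$ in $\cJ$ such that $T_kA\to T_kB$ factors through an object of $\cR_k$.
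Write $T_kA=r\circ l$ in $\K{\lambda}{\cM}$, with $l\in\cL_k$ and $r\in\cR_k$.
Since $l$ lifts against $T_kX$, the square $T_kA\to T_kX$ factors through $r$:
\[
\begin{tikzcd}[column sep=large]
\bullet \arrow[d,"T_kA"'] \arrow[r,"l"] &
\bullet \arrow[d,"r"] \arrow[r,dashed] &
\bullet \arrow[d,"T_kX"] \\
\bullet \arrow[r,equal] &
\bullet \arrow[r] &
\bullet
\end{tikzcd}
\]
Now $T_kX=\varinjlim_{B\in\cJ}T_kB$ and $r$ is $\lambda$-presentable, so $r\to T_kX$ factors through some $T_kB$.
As $\cJ$ is filtered, we may assume that there is a morphism $A\to B$.
The two morphisms $T_kA\to T_kB$ and $T_kA\to r\to T_kB$ become equal in $T_kX$.
Since $T_kA$ is $\lambda$-presentable, they become equal at some later stage of $\cJ$, and the claim follows.

Apply the claim for $k=1,\dots,n$ in succession and compose.
This gives a morphism $A\to A^+$ in $\cJ$ such that $T_kA\to T_kA^+$ factors through an object of $\cR_k$ for every $k$.
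Define $A_\alpha\in\cJ$ for $\alpha\le\kappa$ by $A_0=A$ and $A_{\alpha+1}=A_\alpha^+$, taking colimits at limit ordinals; these exist in $\cJ$ because $\kappa<\lambda$.
For each $k$ we obtain a chain
\[
T_kA_0\to r_0\to T_kA_1\to r_1\to\cdots\to T_kA_\alpha\to r_\alpha\to T_kA_{\alpha+1}\to\cdots
\]
with $r_\alpha\in\cR_k$ for all $\alpha<\kappa$.
Both of the interleaved subchains are cofinal, so
\[
T_kA_\kappa\cong\varinjlim_{\alpha<\kappa}T_kA_\alpha\cong\varinjlim_{\alpha<\kappa}r_\alpha\in\cR_k .
\]
Thus $A$ maps to the object $A_\kappa$ of $\cJ$, which lies in $\cP$.
\end{proof}

\begin{cor}
\label{cor:transfer}
Let $\cP$ be as in Lemma~\ref{lem:main}.
\begin{enumerate}[(i)]
\item If a class $\cQ$ of objects of $\cA$ is closed under $\lambda$-filtered colimits and contains $\cP\cap\K{\lambda}{\cA}$, then it contains $\cP$.
\item $\cP$ is closed under $\kappa$-filtered colimits, and its inclusion in $\cA$ is strongly $\lambda$-accessible.
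\end{enumerate}
\end{cor}

\begin{proof}
(i). This is immediate from the lemma.

\medskip\noindent
(ii). Closure follows from the definition of tameness.
The objects of $\cP\cap\K{\lambda}{\cA}$ are therefore $\lambda$-presentable in $\cP$, and by the lemma they generate $\cP$ under $\lambda$-filtered colimits.
Any $\lambda$-presentable object of $\cP$ is then a retract of one of them, so it is $\lambda$-presentable in $\cA$.
\end{proof}

\section{Model structures}
\label{sect:model}

\begin{lem}
\label{lem:criterion}
Let $(\cC',\cF)$ and $(\cC,\cF')$ be weak factorisation systems on any category.
Choose a $(\cC',\cF)$-factorisation $f=Rf\circ L'f$ of each morphism, and put $\cW=\{f\mid Rf\in\cF'\}$.
The two systems underlie a model structure if and only if
\[
\cC'\subseteq\cW,\qquad \cF'=\cW\cap\cF,\qquad \text{and $\cW$ has the 2-out-of-3 property.}
\]
In that case $\cW$ is the class of weak equivalences.
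\end{lem}

\begin{proof}
In a model structure, $f$ is a weak equivalence if and only if the fibration $Rf$ is one.
So $\cW$ is the class of weak equivalences, and the three conditions hold.

Conversely, assume the conditions; we must show that $\cC'=\cC\cap\cW$.
From $\cF'\subseteq\cF$ we get $\cC'\subseteq\cC$, so $\cC'\subseteq\cC\cap\cW$.
If $f\in\cC\cap\cW$, then $f$ lifts against $Rf$, so it is a retract of $L'f$ and lies in $\cC'$.
\end{proof}

\begin{thm}
\label{thm:main}
Suppose given:
\begin{itemize}
\item tame weak factorisation systems $(\cC',\cF)$ and $(\cC,\cF')$ on $\cM$;
\item a functorial $(\cC',\cF)$-factorisation $f=Rf\circ L'f$ such that $R:\Arr{\cM}\to\Arr{\cM}$ is tame.
\end{itemize}
Put $\cW=\{f\mid Rf\in\cF'\}$ and $\cK=\K{\lambda}{\cM}$.
Then:
\begin{enumerate}[(i)]
\item Both weak factorisation systems restrict to $\cK$, and so do $L'$ and $R$.
\item The inclusions of $\cF$ and $\cF'$ in $\Arr{\cM}$ are strongly $\lambda$-accessible.
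\item So is the inclusion of $\cW$, and $\cW$ is closed under $\kappa$-filtered colimits.
\item The inclusion $\cC'\subseteq\cW$ holds in $\cM$ if and only if it holds in $\cK$.
\item The equation $\cF'=\cW\cap\cF$ holds in $\cM$ if and only if it holds in $\cK$.
\item The 2-out-of-3 property for $\cW$ holds in $\cM$ if and only if it holds in $\cK$.
\item The two systems underlie a model structure on $\cM$ if and only if their restrictions underlie one on $\cK$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). The systems restrict by \P\,\ref{par:retract}.
The functor $R$ is tame, and hence so is $L'$, because $L'f$ is a morphism $\dom f\to\dom Rf$.

\medskip\noindent
(ii) and (iii). Each of $\cF$, $\cF'$ and $\cW$ has the form $\cP$ of Lemma~\ref{lem:main}, with $n=1$ and $T_1=\id$ or $T_1=R$.
Apply Corollary~\ref{cor:transfer}(ii).

\medskip
In the next three parts `only if' is trivial, and for `if' we use Corollary~\ref{cor:transfer}(i).

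\medskip\noindent
(iv). Take $\cP=\Arr{\cM}$ and $\cQ=\{f\mid L'f\in\cW\}$.
We find that $L'f\in\cW$ for all $f$.
Any $f\in\cC'$ is a retract of $L'f$, so $Rf$ is a retract of $RL'f\in\cF'$, and $f\in\cW$.

\medskip\noindent
(v). Take $(\cP,\cQ)=(\cF',\cW\cap\cF)$, and then $(\cP,\cQ)=(\cW\cap\cF,\cF')$.

\medskip\noindent
(vi). Let $\cA=[\mathbf{3},\cM]$ be the category of commutative triangles, and let $e_1,e_2,e_3:\cA\to\Arr{\cM}$ pick out the three edges, in any order.
These functors are tame by Lemma~\ref{lem:diagrams}.
Take
\[
\cP=\{X\mid Re_1X\in\cF' \text{ and } Re_2X\in\cF'\},\qquad \cQ=\{X\mid Re_3X\in\cF'\}.
\]

\medskip\noindent
(vii). Apply Lemma~\ref{lem:criterion} to $\cM$ and to $\cK$, and use (iv)--(vi).
\end{proof}

\begin{remark}
This contains \citep[Theorem 5.9]{Low}.
There it is assumed in addition that $\cM$ is locally $\kappa$-presentable, that $\kappa\triangleleft\lambda$, and that $(\cC,\cF')$ also has a functorial factorisation with tame right half.
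That factorisation then restricts to $\cK$ as in (i).
\end{remark}

\section{Combinatorial model categories}
\label{sect:combinatorial}

To apply Theorem~\ref{thm:main} to generating sets, we count cells in Quillen's small object argument.

\begin{prop}
\label{prop:soa}
Let $\cM$ be locally $\kappa$-presentable and let $\cI$ be a set of morphisms in $\K{\kappa}{\cM}$.
\begin{enumerate}[(i)]
\item $\cI$ generates a weak factorisation system with a functorial factorisation $(L,R)$.
The right class is closed under $\kappa$-filtered colimits, and $R$ preserves them.
\item If $\kappa\triangleleft\lambda$, and $\cI$ and the hom-sets of $\K{\kappa}{\cM}$ are $\lambda$-small, then $R$ preserves $\lambda$-presentable objects.
Hence $R$ and the weak factorisation system are tame.
\end{enumerate}
\end{prop}

\begin{proof}
(i). Given $f:X\to Y$, attach to $X$ one copy of $i$ for each $i\in\cI$ and each square $i\to f$, and let $Sf$ be the induced morphism from the resulting pushout to $Y$.
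Iterate $f\to Sf$, taking colimits at limit ordinals, and put $R=S^\kappa$.
The morphism $Lf:X\to\dom Rf$ is a transfinite composite of pushouts of coproducts of members of $\cI$, so it lifts against $\cI^\square$.

Each $i\in\cI$ is $\kappa$-presentable in $\Arr{\cM}$.
Hence a square $i\to Rf$ factors through some $S^\alpha f$ with $\alpha<\kappa$, and acquires a lift in $S^{\alpha+1}f$; so $Rf\in\cI^\square$.
Presentability of each $i$ likewise shows that $\cI^\square$ is closed under $\kappa$-filtered colimits.
Finally, $S$ is built by colimits from the domain and codomain functors and the functors $\mathrm{Hom}(i,-)$, so $S$ and its iterates preserve $\kappa$-filtered colimits.

\medskip\noindent
(ii). By Proposition~\ref{prop:sharp}, a $\lambda$-presentable object $f$ of $\Arr{\cM}$ is a $\lambda$-small $\kappa$-filtered colimit of $\kappa$-presentable objects $f_j$.
So $\mathrm{Hom}(i,f)\cong\varinjlim_j\mathrm{Hom}(i,f_j)$ is $\lambda$-small.
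Thus fewer than $\lambda$ cells are attached in forming $Sf$, and $Sf$ is $\lambda$-presentable.
Since $\kappa<\lambda$, induction shows that $S^\alpha f$ is $\lambda$-presentable for all $\alpha\le\kappa$.
\end{proof}

\begin{thm}
\label{thm:generated}
Let $\kappa\triangleleft\lambda$, let $\cM$ be a locally $\kappa$-presentable category such that $\K{\kappa}{\cM}$ has $\lambda$-small hom-sets, and let $\cI$ and $\cI'$ be $\lambda$-small sets of morphisms in $\K{\kappa}{\cM}$.
The weak factorisation systems they generate restrict to $\K{\lambda}{\cM}$, and they underlie a model structure on $\cM$ if and only if the restrictions underlie one on $\K{\lambda}{\cM}$.
In that case the two structures have the same weak equivalences between $\lambda$-presentable objects.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:soa}, Theorem~\ref{thm:main} applies.
The last assertion follows from Lemma~\ref{lem:criterion}.
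\end{proof}

This completes the proof of the theorem in the introduction.
Low also assumes that $\K{\lambda}{\cM}$ is closed under finite limits, which serves to make the heart a model \emph{category}.
We now draw the consequences, using his terminology.

\begin{dfn}
Let $\kappa\triangleleft\lambda$.
\begin{itemize}
\item A model category $\cM$ is \textbf{strongly $(\kappa,\lambda)$-combinatorial} if it has generating sets $\cI$ and $\cI'$ for which the hypotheses of Theorem~\ref{thm:generated} hold, and $\K{\lambda}{\cM}$ is closed under finite limits.
\item Let $\cK$ be an essentially small model category with $\lambda$-small colimits, and let $\cG$ be the full subcategory of objects $A$ such that $\cK(A,-)$ preserves $\lambda$-small $\kappa$-filtered colimits.
We call $\cK$ \textbf{$(\kappa,\lambda)$-miniature} if each object is a $\lambda$-small $\kappa$-filtered colimit of objects of $\cG$, the hom-sets of $\cG$ are $\lambda$-small, and the model structure is generated by $\lambda$-small sets of morphisms in $\cG$.
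\end{itemize}
\end{dfn}

\begin{prop}
Given sets $\cI$ and $\cI'$ of morphisms in a locally presentable category $\cM$, there are $\kappa$ and $\lambda$ for which the hypotheses of Theorem~\ref{thm:generated} hold and $\K{\lambda}{\cM}$ is closed under finite limits.
In particular, each combinatorial model category is strongly $(\kappa,\lambda)$-combinatorial for some $\kappa$ and $\lambda$.
\end{prop}

\begin{proof}
Choose $\kappa$ so that $\cM$ is locally $\kappa$-presentable and $\cI\cup\cI'$ lies in $\K{\kappa}{\cM}$.
Choose a regular $\mu\ge\kappa$ that bounds the cardinalities of $\cI$, $\cI'$ and the hom-sets of $\K{\kappa}{\cM}$, and such that the terminal object and the pullbacks of cospans in $\K{\kappa}{\cM}$ are $\mu$-presentable.
Put $\lambda=(2^\mu)^+$.
Then $\kappa\triangleleft\lambda$, because $(2^\mu)^\kappa=2^\mu$.
By Lemma~\ref{lem:diagrams} and Proposition~\ref{prop:sharp}, a cospan in $\K{\lambda}{\cM}$ is a $\lambda$-small $\kappa$-filtered colimit of cospans in $\K{\kappa}{\cM}$.
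Pullbacks commute with this colimit, so its pullback is $\lambda$-presentable.
\end{proof}

\begin{thm}
\
\begin{enumerate}[(i)]
\item If $\cM$ is strongly $(\kappa,\lambda)$-combinatorial, then $\K{\lambda}{\cM}$, with the restricted model structure, is $(\kappa,\lambda)$-miniature.
\item If $\cK$ is $(\kappa,\lambda)$-miniature, then its model structure extends uniquely to a strongly $(\kappa,\lambda)$-combinatorial one on $\Ind{\lambda}{\cK}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). The model structure restricts by Theorem~\ref{thm:generated}, and the same sets generate it.
By Proposition~\ref{prop:sharp}, each object of $\K{\lambda}{\cM}$ is a $\lambda$-small $\kappa$-filtered colimit of $\kappa$-presentable objects.
These lie in $\cG$, and each object of $\cG$ is therefore a retract of one of them.
So $\cG=\K{\kappa}{\cM}$, and the conditions follow.

\medskip\noindent
(ii). The subcategory $\cG$ is closed under $\kappa$-small colimits, since $\kappa$-small limits commute with $\kappa$-filtered colimits of sets.
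Hence $\cM=\Ind{\kappa}{\cG}$ is locally $\kappa$-presentable, with $\K{\kappa}{\cM}\simeq\cG$.
The restricted Yoneda functor $N:\cK\to[\cG^\op,\Set]$ preserves finite limits and $\lambda$-small $\kappa$-filtered colimits.
Writing $B\in\cK$ as such a colimit of objects $A_j\in\cG$, we see that $NB\in\K{\lambda}{\cM}$ and that
\[
\cK(B,C)\cong\varprojlim_j\cK(A_j,C)\cong\varprojlim_j\cM(NA_j,NC)\cong\cM(NB,NC).
\]
By Proposition~\ref{prop:sharp}, $N$ is thus an equivalence $\cK\simeq\K{\lambda}{\cM}$.
So $\cM\simeq\Ind{\lambda}{\cK}$, and $\K{\lambda}{\cM}$ is closed under finite limits.

The generating sets of $\cK$ generate weak factorisation systems on $\cM$.
Their restrictions have the same right classes as the given systems on $\cK$, so they coincide with them, and Theorem~\ref{thm:generated} yields the extension.
In any strongly $(\kappa,\lambda)$-combinatorial extension the generators lie in $\cK$, so the two right classes are determined by lifting against the cofibrations and the trivial cofibrations of $\cK$.
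This gives uniqueness.
\end{proof}

For right properness, the next result is \citep[Theorem 5.16]{Low}.
For left properness, the remark following that theorem indicates a proof under a further hypothesis on categories of coalgebras, which holds for large enough $\lambda$.
No such hypothesis is needed.

\begin{thm}
A strongly $(\kappa,\lambda)$-combinatorial model category $\cM$ is left (resp.\ right) proper if and only if $\K{\lambda}{\cM}$ is.
\end{thm}

\begin{proof}
`Only if' holds because $\K{\lambda}{\cM}$ is closed under pushouts and pullbacks.
For `if' we use Corollary~\ref{cor:transfer}(i).

For right properness, let $\cP$ consist of the cospans $(p,w)$ with $p\in\cF$ and $w\in\cW$, and let $\cQ$ consist of the cospans for which the pullback of $w$ along $p$ is in $\cW$.
The class $\cQ$ is closed under $\lambda$-filtered colimits, since these commute with pullbacks.
So $\cP\subseteq\cQ$.

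For left properness, let $L$ be the left half of the (cofibration, trivial fibration)-factorisation from Proposition~\ref{prop:soa}; it is tame because the right half is.
Let $\cP$ consist of the spans $(f,w)$ with $w\in\cW$ and $f$ arbitrary, and let $\cQ$ consist of the spans for which the pushout of $w$ along $Lf$ is in $\cW$.
As $L$ is tame, $\cQ$ is closed under $\lambda$-filtered colimits and contains the $\lambda$-presentable members of $\cP$.
So $\cP\subseteq\cQ$.
If $f$ is a cofibration, the span $(f,w)$ is a retract of $(Lf,w)$ by \P\,\ref{par:retract}.
The pushout of $w$ along $f$ is then a retract of a member of $\cW$, and so lies in $\cW$.
\end{proof}

\section{The auxiliary cardinal}
\label{sect:example}

The inequality $\kappa<\lambda$ was used in Lemma~\ref{lem:main} to keep $A_\kappa$ inside $\K{\lambda}{\cA}$.
One might hope for an argument that does without it.
There is none, as we show using a model structure that comes from a coreflection in the manner of \citet{CHK}.

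\begin{prop}
For each regular cardinal $\lambda$, there is an essentially small model category $\cK$ with $\lambda$-small colimits whose cofibrations and trivial cofibrations do not generate a model structure on $\Ind{\lambda}{\cK}$.
\end{prop}

\begin{proof}
Let $\cK$ be the category of presheaves on the ordinal $\lambda$ with values in $\mathbb{F}_2$-vector spaces of dimension $\le\lambda$.
For $V\in\cK$, let $sV\subseteq V$ be the socle: $(sV)_\alpha$ consists of the vectors that restrict to zero in $V_\beta$ for all $\beta<\alpha$.
Then $sU=U\cap sV$ for $U\subseteq V$.
Also $sV\ne0$ when $V\ne0$, as one sees at the least $\alpha$ with $V_\alpha\neq0$.

Call $f:U\to V$ a weak equivalence if $sf$ is invertible; by the above, this means that $f$ is injective and its image contains $sV$.
Call $f$ a cofibration if $f(U)+sV=V$, and let every morphism be a fibration.
These classes are closed under retracts, 2-out-of-3 holds, and the trivial cofibrations are the isomorphisms.
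Any $f$ factors as a cofibration $U\to f(U)+sV$ followed by a weak equivalence.
In a square from a cofibration $f$ to a weak equivalence $w$, the bottom morphism sends both $f(U)$ and $sV$ into the image of $w$, so there is a lift.
Thus $\cK$ is a model category.

Suppose the generated systems on $\Ind{\lambda}{\cK}$ underlie a model structure.
Then all morphisms are fibrations, and the trivial fibrations are closed under $\lambda$-filtered colimits by Proposition~\ref{prop:soa}(i).
For $\alpha<\lambda$, let $V^\alpha$ be the quotient of the constant presheaf $\mathbb{F}_2$ that vanishes exactly at the ordinals below $\alpha$.
Let $X$ be the colimit, in $\Ind{\lambda}{\cK}$, of the chain of quotient maps $V^0\to V^1\to\cdots$.

Since $sV^\alpha$ is concentrated at $\alpha$, the chain of socles has zero transition maps, and its colimit is the zero object.
So $0\to X$ is a colimit of the trivial fibrations $sV^\alpha\to V^\alpha$, and is itself a trivial fibration.
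By 2-out-of-3, so is $X\to0$.
Lifting the cofibration $V^0\to0$ against it shows that $V^0\to X$ is zero.
As $V^0$ is $\lambda$-presentable in $\Ind{\lambda}{\cK}$, some quotient map $V^0\to V^\alpha$ is zero, which is false.
\end{proof}

\begin{remark}
This example satisfies the hypotheses of Theorem~\ref{thm:main} with $\kappa=\lambda$ and $R=\id$.
It also shows that the one-cardinal paraphrase of Low's theorem, given as motivation in \citep[Theorem 2.1]{Henry}, needs additional hypotheses such as Low's size conditions.
\end{remark}

\appendix

\section{Local presentability}
\label{app:presentability}

\begin{dfn}
Let $\kappa$ and $\lambda$ be regular cardinals.
\begin{itemize}
\item A set or category is \textbf{$\lambda$-small} if it has fewer than $\lambda$ elements or morphisms.
\item $\kappa$ is \textbf{sharply less than} $\lambda$, written $\kappa\triangleleft\lambda$, if $\kappa<\lambda$ and the poset of $\kappa$-small subsets of any $\lambda$-small set has a $\lambda$-small cofinal subset.
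\item A functor is \textbf{strongly $\lambda$-accessible} if its domain and codomain are $\lambda$-accessible and it preserves $\lambda$-filtered colimits and $\lambda$-presentable objects.
\item For essentially small $\cK$, we write $\Ind{\lambda}{\cK}$ for the category of presheaves on $\cK$ that are $\lambda$-filtered colimits of representables.
\end{itemize}
All colimits are indexed by essentially small categories, and classes closed under colimits of some kind are understood to be closed under isomorphism.
\end{dfn}

\begin{numpar}
We use the following facts from \citep[Chapter 1]{AR} without comment.
Let $\cA$ be locally $\lambda$-presentable.
\begin{itemize}
\item $\K{\lambda}{\cA}$ is essentially small and is closed under retracts and $\lambda$-small colimits.
Each object $X$ is the colimit of the canonical $\lambda$-filtered diagram $(\K{\lambda}{\cA}\downarrow X)\to\cA$.
\item $\cA$ is locally $\mu$-presentable for all regular $\mu\ge\lambda$, and each object is $\mu$-presentable for some $\mu$.
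\item $\cA$ is complete, and finite limits commute with $\lambda$-filtered colimits in $\cA$.
\item $\cA\simeq\Ind{\lambda}{\K{\lambda}{\cA}}$.
Conversely, if $\cK$ is essentially small and has $\lambda$-small colimits, then $\Ind{\lambda}{\cK}$ is locally $\lambda$-presentable, it is closed under $\lambda$-filtered colimits of presheaves, and its $\lambda$-presentable objects are the representables.
\end{itemize}
\end{numpar}

\begin{numpar}
\label{par:cofinal}
Let $\cJ'$ be a full subcategory of a $\lambda$-filtered category $\cJ$.
If every object of $\cJ$ maps to an object of $\cJ'$, then any cocone in $\cJ$ can be prolonged to one with vertex in $\cJ'$.
Hence $\cJ'$ is $\lambda$-filtered and cofinal, and restricting a diagram to $\cJ'$ does not change its colimit.
\end{numpar}

\begin{lem}
\label{lem:diagrams}
If $\cM$ is locally $\lambda$-presentable and $\cD$ is a finite poset, then $[\cD,\cM]$ is locally $\lambda$-presentable, and its $\lambda$-presentable objects are the diagrams in $\K{\lambda}{\cM}$.
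\end{lem}

\begin{proof}
A diagram in $\K{\lambda}{\cM}$ is $\lambda$-presentable, because the set of natural transformations out of it is a finite limit of hom-sets.
For any diagram $X$, the category $\cJ$ of such diagrams over $X$ has $\lambda$-small colimits, so it is $\lambda$-filtered.
The evaluation functor $\cJ\to(\K{\lambda}{\cM}\downarrow Xd)$ is cofinal, because it has a left adjoint: send $A$ to the diagram that is $A$ at all $e\ge d$ and initial elsewhere.
So $X$ is the colimit of $\cJ$.
If $X$ is $\lambda$-presentable, it is therefore a retract of a diagram in $\K{\lambda}{\cM}$.
\end{proof}

The next fact is needed only in \S\ref{sect:combinatorial}.

\begin{prop}[{\citealp[Proposition 2.3.11]{MP}}]
\label{prop:sharp}
If $\cA$ is locally $\kappa$-presentable and $\kappa\triangleleft\lambda$, then each $\lambda$-presentable object of $\cA$ is the colimit of a $\lambda$-small $\kappa$-filtered diagram in $\K{\kappa}{\cA}$.
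\end{prop}

\section{Factorisation systems}
\label{app:factorisation}

\begin{dfn}
We say that $l$ \textbf{lifts against} $r$ if every commutative square from $l$ to $r$ has a diagonal filler.
We write $\cI^\square$ (resp.\ ${}^\square\cI$) for the class of morphisms with the right (resp.\ left) lifting property with respect to $\cI$.
\begin{itemize}
\item A \textbf{weak factorisation system} is a pair $(\cL,\cR)$ with $\cL={}^\square\cR$ and $\cR=\cL^\square$ such that each morphism is of the form $r\circ l$ with $l\in\cL$ and $r\in\cR$.
It is \textbf{generated} by $\cI$ if $\cR=\cI^\square$.
\item A \textbf{model structure} is a triple $(\cC,\cW,\cF)$ such that $\cW$ has the 2-out-of-3 property and both $(\cC\cap\cW,\cF)$ and $(\cC,\cW\cap\cF)$ are weak factorisation systems.
These two systems are said to \textbf{underlie} it.
\item A \textbf{model category} is a locally small, finitely complete and finitely cocomplete category with a model structure.
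It is \textbf{combinatorial} if it is locally presentable and both systems are generated by sets.
\end{itemize}
\end{dfn}

\begin{numpar}
\label{par:retract}
Both classes of a weak factorisation system are closed under retracts.
If $f=r\circ l$ and $f$ lifts against $r$, then a filler for the square $(l,\id):f\to r$ makes $f$ a retract of $l$, by maps that are the identity on the domain.
Dually, if $l$ lifts against $f$, then $f$ is a retract of $r$.
Hence two retract-closed classes form a weak factorisation system as soon as the first lifts against the second and factorisations exist.
In particular, a weak factorisation system restricts to any full subcategory whose morphisms can be factorised within it.
\end{numpar}

\begin{thebibliography}{99}

\bibitem[Ad\'amek and Rosick\'y(1994)]{AR}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally presentable and accessible categories}.
London Math. Soc. Lecture Note Series 189. Cambridge University Press, 1994.

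\bibitem[Barnea and Schlank(2015)]{BS}
I.~Barnea and T.~M. Schlank.
Model structures on ind-categories and the accessibility rank of weak equivalences.
\emph{Homology Homotopy Appl.} 17 (2015). arXiv:1407.1817.

\bibitem[Cassidy, H\'ebert and Kelly(1985)]{CHK}
C.~Cassidy, M.~H\'ebert and G.~M. Kelly.
Reflective subcategories, localizations and factorization systems.
\emph{J. Austral. Math. Soc. Ser. A} 38 (1985), 287--329.

\bibitem[Chorny and Rosick\'y(2012)]{CR}
B.~Chorny and J.~Rosick\'y.
Class-locally presentable and class-accessible categories.
\emph{J. Pure Appl. Algebra} 216 (2012). arXiv:1110.0605.

\bibitem[Henry(2020)]{Henry}
S.~Henry.
Minimal model structures.
2020. arXiv:2011.13408.

\bibitem[Isaksen(2001)]{Isaksen}
D.~C. Isaksen.
Strict model structures for pro-categories.
2001. arXiv:math/0108189.

\bibitem[Kelly(1980)]{Kelly}
G.~M. Kelly.
A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on.
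\emph{Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem[Low(2016)]{Low}
Z.~L. Low.
The heart of a combinatorial model category.
\emph{Theory Appl. Categ.} 31 (2016), no.~2, 31--62. arXiv:1402.6659.

\bibitem[Makkai and Par\'e(1989)]{MP}
M.~Makkai and R.~Par\'e.
\emph{Accessible categories: the foundations of categorical model theory}.
Contemporary Mathematics 104. American Mathematical Society, 1989.

\bibitem[Positselski(2023)]{Positselski}
L.~Positselski.
Notes on limits of accessible categories.
2023. arXiv:2310.16773.

\bibitem[Raptis and Rosick\'y(2015)]{RR}
G.~Raptis and J.~Rosick\'y.
The accessibility rank of weak equivalences.
\emph{Theory Appl. Categ.} 30 (2015). arXiv:1403.3042.

\bibitem[Ulmer(1977)]{Ulmer}
F.~Ulmer.
Bialgebras in locally presentable categories.
Preprint, 1977.

\end{thebibliography}

\end{document}
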